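\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sn}{\mathfrak{S}}

\title{Edge cuts and the homology of sink configuration spaces}
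\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $n$-th sink configuration space of a graph $G=(V,E)$ parametrizes $n$ labeled points which may meet only at vertices. Ramos showed that its $i$-th Betti number eventually has the form $\sum_j p^{(i)}_j(n)j^n$, and suggested which of the polynomials $p_j^{(i)}$ should be non-zero. We settle this question for all graphs: for $i\le |E|$, the polynomial $p_j^{(i)}$ is non-zero if and only if $G$ can be cut into $j$ pieces by deleting at most $i$ edges. We then find the exact order of growth, exponential base and power of $n$, of the number of generators of every integral homology group. The main step extends the connectivity theorem for chessboard complexes to all graphs of a given edge connectivity. We also find the optimal uniform range for representation stability, and show that the homological dimension equals $|E|$ exactly when $n\geq |E|+|V|-1$.
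\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introductory remarks}
Let $G$ be a finite connected graph with vertex set $V$ and edge set $E$. Loops and multiple edges are allowed. The \textbf{sink configuration spaces} of $G$ are
\[
X_n=\Conf_n^{\sink}(G,V)=\{(x_1,\ldots,x_n)\in G^n \mid x_p=x_q \text{ with } p\neq q \text{ only if } x_p\in V\}.
\]
They originate in work of Chettih and L\"utgehetmann \cite{CL}, and their general theory is due to Ramos \cite{R}. Relabeling points and adding new points at vertices makes $H_i(X_\bullet)$ a module over the category $\FI_V$ of finite sets and injections whose complements are colored by $V$. Ramos proved that this module is finitely generated. He deduced \cite[Theorem E]{R} that the torsion of $H_i(X_n)$ has bounded exponent, and that for $n\gg0$
\[
\operatorname{rank} H_i(X_n)=\sum_{j=1}^{\delta_i}p_j^{(i)}(n)\,j^n,\qquad \delta_i=\min\{i+1,|V|\},
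\]
for some polynomials $p_j^{(i)}$. He proved that $p^{(|E|)}_{|V|}\ne0$, and that for trees all of the $p_j^{(i)}$ with $i\leq|E|$ and $j\le\delta_i$ are non-zero. On the basis of computations he suggested that the latter holds for every graph. He also left open for which $n$ the homological dimension reaches its eventual value $|E|$.

For ordinary configuration spaces of graphs, growth rates are controlled by the removal of vertices. This was shown by An, Drummond-Cole and Knudsen \cite{ADK} in the unordered case, and by Hainaut, Knudsen and Wawrykow \cite{HKW} in the ordered case. We will see that for sink configuration spaces they are controlled by the removal of edges.

\subsection{Cuts and the growth of homology}
Partition $V$ into $j$ parts, each inducing a connected subgraph. The set of edges joining different parts is called a \textbf{$j$-cut}. Set
\begin{align*}
\lambda_j&=\min\{|C| \mid C\text{ is a $j$-cut}\},\\
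\tau_j&=\min\{|C|+|C'| \mid C\subset C',\ C\text{ is a $j$-cut and } C'\text{ is a $(j+1)$-cut}\},
\end{align*}
with $\min\emptyset=\infty$. Thus $0=\lambda_1<\lambda_2<\cdots<\lambda_{|V|}$, and $\lambda_2$ is the edge connectivity.

\begin{thmab}\label{A}
Let $k$ be a field and $0\le i\le|E|$. There are unique polynomials $p_j^{(i)}\in\Q[x]$ such that, for all $n\geq0$,
\[
\dim_kH_i(X_n;k)=\sum_{j=1}^{|V|}p_j^{(i)}(n)\,j^n .
\]
The polynomial $p_j^{(i)}$ is non-zero if and only if $\lambda_j\le i$. In that case its degree is at most $2i-\lambda_j$.
\end{thmab}

So the suggestion of \cite{R} holds precisely when $G$ becomes a tree after its loops are deleted. It already fails for a triangle, where $p_2^{(1)}=0$. That the formula holds for all $n$ was announced without proof in a remark in \cite[Section 2.2]{R}.

By Theorem \ref{A}, the base of the exponential growth is $\Delta_i=\max\{j\mid\lambda_j\le i\}$. To describe the power of $n$ which accompanies it, set
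\[
D_i=\max\{i,\ 3i+1-\tau_{\Delta_i}\},\qquad L_i=i+\max_{C\subset C'}\left\lfloor\frac{i-|C|}{|C'|-i}\right\rfloor .
\]
The last maximum is over $\Delta_i$-cuts $C$ with $|C|\le i$ and $(\Delta_i+1)$-cuts $C'\supset C$. We put $L_i=i$ if $\Delta_i=|V|$.

\begin{thmab}\label{B}
Let $G$ be any connected graph and $0\le i\le |E|$.
\begin{enumerate}
\item The minimal number of generators of $H_i(X_n;\Z)$ lies, for $n\gg0$, between two positive constant multiples of $n^{D_i}\Delta_i^n$.
\item For every field $k$ there are $c>0$ and an integer $d$ with $L_i\le d\le D_i$ such that $\dim_kH_i(X_n;k)\sim c\,n^d\Delta_i^n$. In characteristic $3$ one has $d=D_i$.
\end{enumerate}
\end{thmab}

For example, let $G$ be the complete graph on $v$ vertices and $i<v-1$. The number of generators has order $n^{\max\{i,3i+2-v\}}$, whereas \cite{R} bounds the rank by a polynomial times $(i+1)^n$.

One has $L_i=D_i$ if $i\leq\lambda_{\Delta_i}+2$. The same holds for all $i$ if $G$ has no $5$-edge-connected subgraph on two or more vertices, for instance if all degrees are at most $4$. In these cases Theorem \ref{B} also gives the exact order of the Betti numbers. For the remaining cases in characteristic $0$ we only prove the two bounds on $d$ (see Remark \ref{open}).

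\subsection{Connectivity and representation stability}
We will see that there are abelian groups $P_{i,m}(G)$, zero for $m<i$, with
\begin{equation}\label{split}
H_i(X_n)\cong\bigoplus_m P_{i,m}(G)^{\oplus\binom nm}.
\end{equation}
The upper bounds in Theorem \ref{B} come from the following vanishing theorem.

\begin{thmab}\label{C}
If $G$ is $\lambda$-edge-connected and $i<\lambda$, then $P_{i,m}(G)=0$ for all $m>\max\{i,3i+1-\lambda\}$. This bound is attained by every graph whose edge connectivity is exactly $\lambda$.
\end{thmab}

When $G$ consists of $\lambda$ parallel edges, the groups $P_{i,m}(G)$ are the reduced homology groups of the $m\times\lambda$ chessboard complex. In that case the vanishing is the homological form of the theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c \cite{BLVZ}, and its sharpness is due to Shareshian and Wachs \cite{SW}. We reach general graphs through Mader's construction of graphs of odd edge connectivity \cite{M}.

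Finally, we make two other eventual statements of \cite{R} effective.

\begin{thmab}\label{D}
Let $G$ be any connected graph.
\begin{enumerate}
\item The $\FI_V$-module $H_i(X_\bullet;\Z)$ has a free resolution whose $s$-th term is generated in degrees $\le 2i+s$. In particular, it is generated in degrees $\le2i$ and presented in degrees $\le 2i+1$.
\item The homological dimension of $X_n$ is $|E|$ if and only if $n\ge|E|+|V|-1$.
\end{enumerate}
\end{thmab}

The bound $2i$ is optimal. For a tree with at least $i$ edges, $H_i(X_n)$ is first non-zero at $n=2i$ \cite[Theorem D]{R}.

\section{Preliminary notions}

\subsection{Graphs and flats}
A graph is \textbf{$\lambda$-edge-connected} if it stays connected whenever fewer than $\lambda$ edges are deleted. A graph with one vertex has this property for all $\lambda$.

We identify $F\subseteq E$ with the spanning subgraph $(V,F)$, which may be disconnected. Its \textbf{rank} $r(F)$ is $|V|$ minus its number of components. We call $F$ a \textbf{flat} if it contains every edge whose ends lie in the same component of $F$. The flats form a lattice under inclusion, with meet given by intersection; we write $\mu$ for its M\"obius function. The $j$-cuts are the complements of the flats with $j$ components.

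\subsection{A chain model}\label{model}
Let $k$ be a commutative ring. Orient the edges, and let $w_e\in k^V$ be the boundary of $e$. The span $W_F$ of $\{w_e\}_{e\in F}$ is a free direct summand of $k^V$ of rank $r(F)$. Let $U$ be free on a finite set of \textbf{labels} $u_1,\ldots,u_N$.

\begin{definition}
Let $A_F=\Sym(W_F\otimes U)$ and $x_{e,u}=w_e\otimes u$. Let $R_F\subseteq\bigwedge(k^F\otimes U)$ be spanned by the monomials in the $e\otimes u$ in which no edge is repeated. Write $\iota_{e,u}$ for the contraction dual to $e\otimes u$. We define the complex
\[
K(F)=A_F\otimes R_F,\qquad\partial=\sum_{e,u}x_{e,u}\,\iota_{e,u},
\]
and we write $K(G)=K(E)$.
\end{definition}

Thus $K(F)$ is the tensor product over $A_F$ of the two-term complexes
\[
K_e=(A_F\otimes U\to A_F),\qquad u\mapsto x_{e,u}.
\]
The \textbf{degree} of a monomial is its number of edges. Its \textbf{multidegree} in $\N^N$ counts the occurrences of each label, and its \textbf{weight} is the total count. The differential preserves multidegree. The shift $[t]$ raises both degree and weight by $t$.

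Let $P_{a,m}(F;k)$ be the part of $H_a(K(F))$ of multidegree $(1^m,0,\ldots,0)$. It does not depend on $N\ge m$, and it is zero for $m<a$. We omit $k$ when $k=\Z$. Over a field we also put
\[
H_a^j(F)=H_a(K(F))_{\text{weight }a+j},\qquad h_a(F;t)=\sum_m\dim_k P_{a,m}(F;k)\,\frac{t^m}{m!}.
\]
The series $h_a(F;t)$ converges everywhere, as $\dim P_{a,m}\le(|V|+|E|)^m$.

\begin{lemma}\label{chains}
Let $K^+=\Sym(k^V\otimes U)\otimes_{A_E}K(G)$. Then $H_i(X_n;k)$ is the part of $H_i(K^+)$ of multidegree $(1^n,0,\ldots,0)$. The category $\FI_V$ acts by relabeling and by multiplication with the variables $v\otimes u$. Moreover, \eqref{split} holds over $k$.
\end{lemma}

\begin{proof}
By \cite[Section 3.1]{R}, which builds on \cite{CL}, the union of those product cells of $G^n$ in which no edge is repeated includes into $X_n$ by a homotopy equivalence, compatibly with $\FI_V$. Such a cell assigns each of $n$ labels to a vertex or an edge, and no edge receives two labels. These assignments also index the monomials of $K^+$ of the stated multidegree, and the differentials agree under the Koszul sign rule. Since $k^V\cong W_E\oplus k$, we have $K^+\cong K(G)\otimes\Sym(U)$, which gives \eqref{split}.
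\end{proof}

Let $G'$ be a second graph. Suppose that linear maps $k^E\to k^{E'}$ and $W_E\to W_{E'}$ commute with the boundary, and that distinct edges have images with disjoint supports. They then induce a chain map $K(G)\to K(G')$, compatibly with composition.

We need two cases, and we write $\Theta_q$ for the graph of $q$ parallel edges. An \textbf{immersion} sends vertices to vertices and edges to pairwise edge-disjoint trails. The \textbf{collapse} along a set $Z\subset V$ with $q$ outgoing edges is the map $K(G)\to K(\Theta_q)$ which identifies $Z$ to one vertex, identifies $V\setminus Z$ to the other, and sends the edges not crossing to zero.

\subsection{Chessboard complexes}
We have $K(\Theta_q)=\Sym(U)\otimes R_{[q]}$, with
\[
\partial=\sum_uu\,\theta_u,\qquad\theta_u=\sum_e\iota_{e,u}.
\]
We take this as the definition when $q=0$. The part of multidegree $(1^m)$ is the shifted augmented chain complex of the \textbf{chessboard complex} $M_{m,q}$, whose faces are the partial matchings of $[m]$ with $[q]$. Hence
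\[
P_{a,m}(\Theta_q;k)\cong\widetilde H_{a-1}(M_{m,q};k).
\]

\begin{theorem}\label{chess}\leavevmode
\begin{enumerate}
\item \textup{(Friedman--Hanlon \cite{FH})} Let $1\le a\le\min\{m,q\}$ and $a<\max\{m,q\}$. Then $\widetilde H_{a-1}(M_{m,q};\Q)\ne0$ if and only if $(m-a)(q-a)\le a$.
\item \textup{(Shareshian--Wachs \cite[Theorem 1.7(i)]{SW})} If $m+q=3a+1$ and $m\le q\le2m-5$, then $\widetilde H_{a-1}(M_{m,q};\Z)\cong\Z/3$.
\end{enumerate}
\end{theorem}

In multidegree $(1^{a+1})$, the next lemma is a special case of \cite{BLVZ}. We need it in all multidegrees.

\begin{lemma}\label{theta}
Over any field, $H_a^1(\Theta_q)=0$ if $q\ge2a+1$.
\end{lemma}

\begin{proof}
A multidegree of weight $a+1$ involves at most $a+1$ labels. It therefore suffices to prove that $H^1_a(\Theta_q)=0$ whenever $N\le q-a$. We induct on $q$. The claim is clear if $N=0$ or $a<0$, and otherwise $q\geq1$.

Fix an edge $e$ and a label $u$. The monomials in which $e$ is absent or carries $u$ span a subcomplex quasi-isomorphic to $K(\Theta_{q-1})/uK(\Theta_{q-1})$. Sorted by the set $S$ of edges carrying $u$, the latter is a direct sum of complexes $K(\Theta_{q-1-|S|})[\,|S|\,]$ on $N-1$ labels. The quotient of $K(\Theta_q)$ by the subcomplex is a direct sum of copies of $K(\Theta_{q-1})[1]$. The inductive hypothesis applies to all of these summands.
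\end{proof}

\section{The stable range}

Let $k$ be Noetherian, $A$ a standard graded polynomial ring over $k$, and $\m=A_+$. For a finitely generated graded module $M$, recall that
\[
\reg M=\sup\{n+s\mid H^s_\m(M)_n\ne0\}=\sup\{n-s\mid\Tor^A_s(M,k)_n\neq0\};
\]
see \cite{BCV} for general base rings. Our gradings are by weight. The following proof adapts the method used for linear ideals by Conca and Herzog \cite{CH} and by Derksen and Sidman \cite{DS}.

\begin{proposition}\label{reg}
Let $k$ be a Noetherian local ring with infinite residue field, let $L$ be a free $k$-module of finite rank, and let $A=\Sym(L)$. Let $\phi_e:U\to L$, $e\in E$, be finitely many linear maps such that $L_F=\sum_{e\in F}\phi_e(U)$ is a direct summand of $L$ for every $F\subseteq E$. Let $K$ be the tensor product over $A$ of the complexes $K_e=(A\otimes U\to A)$ defined by the $\phi_e$. Then $\reg H_i(K)\le2i$.
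\end{proposition}

\begin{proof}
We induct on $i$, and then on the rank of $L$. If $L=0$, then $H_i(K)$ has weight $i$. If $L_E\ne L$, then $K$ is extended from $\Sym(L_E)$, and this extension does not change $\Tor(-,k)$. So assume that $L_E=L\neq0$. Put $M=H_i(K)$ and $T=H^0_\m(M)$.

We first show that
\begin{equation}\label{kill}
L\cdot T_n=0\qquad\text{for }n\ge2i.
\end{equation}
Let $x=\phi_e(u)$, and let $K'$ be the product of the factors other than $K_e$. Consider the homotopy $1\mapsto u$ on $K_e$. It shows that multiplication by $x$ is homotopic to the map which is zero in degree $0$ and sends $v\in U$ to $xv-\phi_e(v)u$. This map factors through the projection of $K_e$ onto its term of degree $1$. Hence multiplication by $x$ on $M$ factors through a weight-preserving map $M\to H_{i-1}(K')\otimes U$. The target has regularity at most $2i-1$ by induction, so it has no $\m$-torsion in weights $\geq2i$. The elements $x$ span $L$, and \eqref{kill} follows.

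Now choose $x\in L$ whose image in the reduction of $L$ modulo the maximal ideal of $k$ avoids the images of the following finitely many proper submodules:
\begin{itemize}
\item each $L_F\ne L$, including $L_\emptyset=0$;
\item each $\p\cap L$, where $\p\not\supseteq\m$ is an associated prime of $H_i(K)$ or $H_{i-1}(K)$.
\end{itemize}
This is possible by Nakayama's lemma, as the residue field is infinite. Then $L/kx$ is free, and the image of each $L_F$ in it is a direct summand. So $\reg H_i(K/xK)\le2i$ by induction.

The cokernel of the injection $M/xM\to H_i(K/xK)$ is the kernel of $x$ on $H_{i-1}(K)$, with weights raised by one. It is $\m$-torsion, and by induction it lies in weights $\le2i-1$. Hence $\reg M/xM\le2i$.

The element $x$ is regular on $M'=M/T$, so the sequence
\[
0\to T/xT\to M/xM\to M'/xM'\to0
\]
is exact. Its first term is $\m$-torsion. It follows that $\reg M'=\reg M'/xM'\le2i$, and that $T_n=xT_{n-1}$ for $n>2i$. By \eqref{kill}, $T_n=0$ for $n>2i$. Thus $\reg M\le2i$.
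\end{proof}

The vanishing of $\Tor$ can be checked after localization and faithfully flat extension. So the bound $2i$ holds for the complexes of Section \ref{model}, and their polynomial extensions, over any field and over $\Z$. For $\Z$, use the local rings of $\Z[s]$ at the prime ideals $p\Z[s]$.

\begin{proof}[Proof of Theorem \ref{D}]
(1) An $\FI_V$-module $M$ has a Koszul complex, whose $s$-th term in degree $n$ is
\[
\bigoplus_{S\subseteq[n],\,|S|=s}\Z^{V^S}\otimes M_{[n]\setminus S}.
\]
This complex is exact as a functor of $M$, and it has no higher homology when $M$ is free. Its zeroth homology is $M$ modulo the images from lower degrees.

For $M=H_i(X_\bullet)$, Lemma \ref{chains} identifies it with the multidegree $(1^n)$ part of the Koszul complex computing $\Tor(H_i(K^+),\Z)$. Its $s$-th homology therefore vanishes for $n>2i+s$, by Proposition \ref{reg}. So $M$ is a quotient of a free module generated in degrees $\le2i$. The kernel satisfies the same vanishing with $2i+1$ in place of $2i$, and we iterate.

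(2) Write $E=\{e_1,\ldots,e_q\}$ and $r=|V|-1$. We work over a field. By \eqref{split}, we must show that the least $m$ with $P_{q,m}(G;k)\ne0$ is $q+r$.

A cycle of top degree is killed by the differential of each factor $K_e$ separately. If $F$ is a spanning tree, then $A_E=\bigotimes_{e\in F}\Sym(w_e\otimes U)$. The cycle therefore lies in
\[
U^{\otimes(q-r)}\otimes\bigotimes_{e\in F}\ker\big(\Sym(w_e\otimes U)\otimes U\to\Sym(w_e\otimes U)\big).
\]
Each kernel starts in weight $2$, so $m\ge q+r$.

Conversely, take a basis $b_1,\ldots,b_r$ of $W_E$, and consider
\[
\sum_{\sigma\in\Sn_{q+r}}\sgn(\sigma)\prod_{l=1}^r(b_l\otimes u_{\sigma(q+l)})\cdot(e_1\otimes u_{\sigma(1)})\wedge\cdots\wedge(e_q\otimes u_{\sigma(q)}).
\]
Its terms are distinct monomials, so it is non-zero. Expand its boundary in the basis $b_l$. Every term contains a factor $(b_l\otimes u)(b_l\otimes u')$, and the terms cancel in pairs under the exchange of $u$ and $u'$. So it is a cycle, of top degree and weight $q+r$.
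\end{proof}

\section{A decomposition along cuts}

In this section $k$ is a field, and the graph $(V,E)$ may be disconnected. We separate the series $h_i(E;t)$ into contributions from the flats. This is in the spirit of the rank stratification of Sam and Snowden \cite{SS}. Define
\begin{equation}\label{Qdef}
Q_i(E;t)=\sum_{F\text{ flat}}\mu(F,E)\,e^{(r(E)-r(F))t}\,(t-1)^{|E\setminus F|}\,h_{i-|E\setminus F|}(F;t).
\end{equation}
The flats of a flat $F$ are the flats contained in $F$. So M\"obius inversion gives
\begin{equation}\label{inv}
h_i(E;t)=\sum_{F\text{ flat}}e^{(r(E)-r(F))t}\,(t-1)^{|E\setminus F|}\,Q_{i-|E\setminus F|}(F;t).
\end{equation}

\begin{proposition}\label{poly}
The series $Q_i(E;t)$ is a polynomial of degree at most $2i$. It is zero for $i<0$, and $Q_i(E;1)=h_i(E;1)$.
\end{proposition}

\begin{proof}
The last two claims are immediate from \eqref{Qdef}. For the first, let $A=A_E$ and $K_A(F)=A\otimes_{A_F}K(F)$. For each flat $F$, consider the complex
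\[
Y_F=H_{i-|E\setminus F|}(K_A(F))\otimes_AK_A(E\setminus F),
\]
graded so that its top term has degree $i$.

Let $F\subseteq F'$ be flats. Write a cycle of $K_A(F')=K_A(F)\otimes_AK_A(F'\setminus F)$ as $y_0+y_1+\cdots$, where $y_l$ omits $l$ edges of $F'\setminus F$. With the evident notation for the two differentials,
\[
\partial_Fy_0=0,\qquad\partial_{F'\setminus F}\,y_0=-\partial_Fy_1.
\]
Hence passing to the class of $y_0$ defines a chain map
\begin{equation}\label{edge}
H_{i-|E\setminus F'|}(K_A(F'))\to H_{i-|E\setminus F|}(K_A(F))\otimes_AK_A(F'\setminus F).
\end{equation}
Tensoring with $K_A(E\setminus F')$ gives a map $Y_{F'}\to Y_F$. These maps are compatible with composition.

Let $F_1,\ldots,F_s$ be the maximal proper flats. For $I\subseteq[s]$ put $F_I=\bigcap_{l\in I}F_l$, with $F_\emptyset=E$. Let $Y$ be the total complex of the cube $I\mapsto Y_{F_I}$. We claim that the homology of $Y$ is $\m$-torsion.

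Let $\p\not\supseteq\m$ be a prime. The edges $e$ with $w_e\otimes U\subseteq\p$ form a proper flat, which is contained in some $F_l$. For $e\notin F_l$, the differential of $K_e$ is onto after localizing at $\p$. So $K_e$ becomes the sum of a free module in degree $1$ and a contractible complex. It follows that \eqref{edge} is a quasi-isomorphism at $\p$ whenever $F'\setminus F$ is disjoint from $F_l$. Thus every map in direction $l$ of the cube is a quasi-isomorphism at $\p$, and the claim follows.

The homology of $Y$ therefore agrees with its local hypercohomology. So it is built from subquotients of the local cohomology modules of the terms of $Y$. Each term is a sum of modules $H_{i-c}(K_A(F))$, where $c=|E\setminus F|$, with weights raised by at most $c$. By Proposition \ref{reg}, $Y$ is exact in weights greater than $2i$.

Now take Euler characteristics in the multidegrees $(1^m)$, and form exponential generating functions. The complex $Y_F$ contributes
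\[
(-1)^i\,e^{(r(E)-r(F))t}\,(t-1)^{c}\,h_{i-c}(F;t).
\]
By the crosscut theorem \cite{Ro}, $\sum_{I:\,F_I=F}(-1)^{|I|}=\mu(F,E)$. So $Y$ contributes $(-1)^iQ_i(E;t)$, and the coefficient of $t^m$ vanishes for $m>2i$.
\end{proof}

\begin{lemma}\label{nonzero}
If $0\le a\le|E|$, then $h_a(E;1)>0$.
\end{lemma}

\begin{proof}
We must show that some $P_{a,m}(E;k)$ is non-zero. There is a flat $F$ with
\[
|E\setminus F|\le a\le|E|-r(F).
\]
Indeed, take $F=E$ if $a\le|E|-r(E)$, and any flat of rank $|E|-a$ otherwise. Then $b=a-|E\setminus F|$ is at most $|F|-r(F)$, so there are linearly independent cycles $z_1,\ldots,z_b\in k^F$. Put
\[
y=\sum_{\sigma\in\Sn_b}(z_1\otimes u_{\sigma(1)})\wedge\cdots\wedge(z_b\otimes u_{\sigma(b)}).
\]
This is non-zero, and terms with a repeated edge cancel in pairs. So $y\in R_F$, and $\partial y=0$.

For each $e\notin F$ take two new labels $u,u'$, and form the cycle
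\[
\gamma_e=x_{e,u}(e\otimes u')-x_{e,u'}(e\otimes u).
\]
Then $y\prod_{e\notin F}\gamma_e$ is a cycle of degree $a$ in which no label is repeated. Modulo $W_F\otimes U$, the complex $K(E)$ becomes $R_F\otimes K'$, where $R_F$ has zero differential and $K'$ involves the edges outside $F$. As $F$ is a flat, $w_e\notin W_F$ for these edges. So $\prod\gamma_e$ remains a non-zero cycle of top degree in $K'$, and our cycle is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{split} and \eqref{inv},
\begin{equation}\label{egf}
\sum_n\dim H_i(X_n;k)\frac{t^n}{n!}=\sum_{j=1}^{|V|}e^{jt}f_j(t),\qquad f_j(t)=\sum_{C\text{ a $j$-cut}}(t-1)^{|C|}Q_{i-|C|}(E\setminus C;t).
\end{equation}
By Proposition \ref{poly}, $f_j$ is a polynomial of degree at most $2i-\lambda_j$, and it vanishes if $\lambda_j>i$. If $\lambda_j\le i$, then the value of $f_j(t)/(t-1)^{\lambda_j}$ at $t=1$ is
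\[
\sum_{C\text{ a $j$-cut},\ |C|=\lambda_j}h_{i-\lambda_j}(E\setminus C;1).
\]
This is positive by Lemma \ref{nonzero}, so $f_j\ne0$.

Finally, $t^be^{jt}$ is the exponential generating function of $n(n-1)\cdots(n-b+1)j^{n-b}$ for all $n\geq0$. So $f_j$ corresponds to a polynomial $p_j^{(i)}$ of the same degree. Uniqueness holds because the sequences $n^bj^n$ are linearly independent.
\end{proof}

\section{Edge connectivity and the order of growth}

Throughout this section $k$ is a field, unless stated otherwise. The main work is to prove the following.

\begin{theorem}\label{odd}
If $G$ is $(2a+1)$-edge-connected, then $H_a^1(G)=0$.
\end{theorem}

To \textbf{pinch} a set of edges is to subdivide each of them once, and then identify all of the new vertices to a single vertex.

\begin{theorem}[Mader \cite{M}; see also \cite{KV}]\label{mader}
Let $a\geq1$. Every $(2a+1)$-edge-connected graph with more than one vertex is obtained from a $(2a+1)$-edge-connected graph $G'$ by one of the following operations:
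\begin{enumerate}
\item add an edge;
\item pinch $a$ edges at a new vertex $z$, and join $z$ to an old vertex;
\item pinch $a$ edges at a new vertex $z$, then pinch $a$ edges of the resulting graph, not all incident to $z$, at a new vertex $z'$, and join $z$ to $z'$.
\end{enumerate}
\end{theorem}

\subsection{The effect of a pinch}
We begin with a local analysis at the new vertex. Informally, each point which crosses it without following one of the pinched edges obstructs at most two of those edges.

Let $D$ consist of $h$ pairs $e_l,e_l'$, $l\in[h]$, and $\epsilon\in\{0,1\}$ further elements. In this subsection, a \textbf{module} is a finite-dimensional, non-negatively graded module over the exterior algebra on the operators $\iota_{e,u}$, $e\in D$. These operators lower the degree by one, and weight equals degree.

With $\theta_u=\sum_{e\in D}\iota_{e,u}$, set
\[
B_D=\bigcap_u\ker(\theta_u:R_D\to R_D).
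\]
For $J\subseteq[h]$, let $S_J\subseteq B_D$ be spanned by the products of elements $(e_l-e'_l)\otimes u$ with distinct $l\in J$. Both $B_D$ and $S_J$ are modules.

\begin{definition}
A module is \textbf{$s$-good} if it has a filtration whose quotients are of the form $S_J[t]$, with $t\ge0$ and $|J|+2t\ge s$.
\end{definition}

\begin{lemma}\label{trunc}
If $Y$ is $s$-good, and a submodule $Y'$ agrees with $Y$ in degrees $\le s$, then $Y'$ is $s$-good.
\end{lemma}

\begin{proof}
Intersecting with a filtration, we may assume that $Y=S_J[t]$ with $|J|+2t\ge s$. We induct on $|J|$. If $J=\emptyset$, then $Y'$ is $0$ or $Y$. If $|J|+t\le s$, then $Y'=Y$. Otherwise $|J|+2t>s$. For $l\in J$, the module $Y$ is filtered by $S_{J\setminus l}[t]$ and copies of $S_{J\setminus l}[t+1]$. These are $s$-good, and the inductive hypothesis applies to each.
\end{proof}

\begin{lemma}\label{star}
The module $B_D/S_{[h]}$ is $(h+\epsilon)$-good. In particular, $B_D$ is $h$-good.
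\end{lemma}

\begin{proof}
We induct on $h$. For $h=0$ we have $B_D=k=S_\emptyset$. Let $h\ge1$ and $D'=D\setminus\{e_h,e_h'\}$. Filter $R_{\{e_h,e_h'\}}$ by
\[
Y^0=S_{\{h\}}\ \subseteq\ Y^1=(R_{\{e_h,e_h'\}})_{\le1}\ \subseteq\ Y^2=R_{\{e_h,e_h'\}},
\]
and put $B^l=B_D\cap(R_{D'}\otimes Y^l)$. Then $B^0=B_{D'}\otimes S_{\{h\}}$. So
\[
B^0/S_{[h]}=(B_{D'}/S_{[h-1]})\otimes S_{\{h\}}
\]
is $(h+\epsilon)$-good by induction.

Let $l\in\{1,2\}$. The module $Y^l/Y^{l-1}$ is concentrated in degree $l$, and the operators act on it by zero. Hence there is an injection
\begin{equation}\label{inj}
B^l/B^{l-1}\hookrightarrow B_{D'}\otimes(Y^l/Y^{l-1}).
\end{equation}
To study its image, apply the exact functor which sends a module $Y$ to the complex $(\Sym(U)\otimes Y,\ \sum_uu\,\theta_u)$. The homology of this complex in weight equal to degree is the common kernel of the $\theta_u$ on $Y$. So the obstruction to lifting an element of $(B_{D'})_t\otimes(Y^l/Y^{l-1})$ lies in the homology of $\Sym(U)\otimes R_{D'}\otimes Y^{l-1}$, in degree $t+l-1$ and weight $t+l$.

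That complex is filtered by copies of $K(\Theta_{|D'|})$ and $K(\Theta_{|D'|})[1]$. By Lemma \ref{theta}, the obstruction vanishes if
\[
2(t+l-1)+1\le2h-2+\epsilon,\qquad\text{that is, if}\qquad t+l\le h-1+\epsilon.
\]
This holds for all $t\le s$, where $s=h+\epsilon-2l$.

After shifting down by $l$, the target of \eqref{inj} is a sum of copies of $B_{D'}$. This is $(h-1)$-good, and so $s$-good. The image agrees with it in degrees $\le s$, and is therefore $s$-good by Lemma \ref{trunc}. Shifting back adds $2l$, so $B^l/B^{l-1}$ is $(h+\epsilon)$-good.
\end{proof}

\begin{proposition}\label{pinch}
Let $a\ge1$ and $\epsilon\in\{0,1\}$, and assume Theorem \ref{odd} for all smaller values of $a$. Let $G'$ be $(2a+1-\epsilon)$-edge-connected. Form $G$ by pinching $a$ edges of $G'$ at a new vertex $z$, and adding $\epsilon$ edges from $z$ to old vertices. Then the kernel of the collapse along $\{z\}$,
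\[
H^1_a(G)\to H^1_a(\Theta_{2a+\epsilon}),
\]
is contained in the image of the map $H_a^1(G')\to H^1_a(G)$ induced by the evident immersion.
\end{proposition}

\begin{proof}
Let $D$ be the set of edges at $z$, oriented towards $z$ and paired by the pinch. Fix an old vertex $\rho$, and write $W_E=W'\oplus k(z-\rho)$, where $W'$ is spanned by the differences of old vertices. Accordingly $\partial=\partial'+\partial_z$, where
\[
\partial_z=\sum_u\big((z-\rho)\otimes u\big)\theta_u .
\]
For a module $Y$, let $\mathcal K(Y)=\Sym(W'\otimes U)\otimes R_{E\setminus D}\otimes Y$, with differential $\partial'$. This functor is exact, and $\mathcal K(B_D)$ is a subcomplex of $K(G)$.

Let $y$ be a cycle of degree $a$ and weight $a+1$ whose class is in the kernel of the collapse. Write $y=y'+y_z$, with $y'\in W'\otimes U\otimes R_E$ and $y_z\in(z-\rho)\otimes U\otimes R_E$. Then $y_z$ is a cycle in the quotient complex
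\[
K(G)/(W'\otimes U)K(G)=K(\Theta_{2a+\epsilon})\otimes R_{E\setminus D}.
\]
By Lemma \ref{theta}, $H^1_t(\Theta_{2a+\epsilon})=0$ for $t<a$. So the homology of the quotient, in degree $a$ and weight $a+1$, is exactly $H_a^1(\Theta_{2a+\epsilon})$. Thus $y_z$ is a boundary there. After changing $y$ by a boundary, we may assume that $y_z=0$. Then $\partial y=0$ forces $\partial_zy=0$, which says that $y\in\mathcal K(B_D)$.

Next, $\mathcal K(S_{[a]})$ is the image of $K(G')$. More generally, $\mathcal K(S_J)$ is the complex of the graph $G'_J$ obtained from $G'$ by deleting the $a-|J|$ pinched edges not indexed by $J$, provided that this graph is connected.

By Lemma \ref{star}, $B_D/S_{[a]}$ is filtered by modules $S_J[t]$ with $a-|J|\le2t-\epsilon$. Here $t\ge1$, because $B_D/S_{[a]}$ is zero in degree $0$. A piece with $t>a$ contributes nothing in degree $a$. For $t\le a$, the graph $G_J'$ is $(2(a-t)+1)$-edge-connected, so $H^1_{a-t}(G'_J)=0$ by hypothesis. Hence $\mathcal K(B_D/S_{[a]})$ is exact in degree $a$ and weight $a+1$, and $y$ is homologous to a cycle of $K(G')$.
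\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
We induct on $a$, and then on $|E|$. If $a=0$, then $H_0(K(G))=k$ has weight $0$. If $|V|=1$, then $A_E=k$, and weight equals degree. In all other cases, $G$ arises from some $G'$ as in Theorem \ref{mader}, and $H_a^1(G')=0$ by induction.

In case (1), the quotient $K(G)/K(G')$ is a sum of copies of $K(G')[1]$, and $H^1_{a-1}(G')=0$. In case (2), apply Proposition \ref{pinch} with $\epsilon=1$, together with Lemma \ref{theta}.

In case (3), let $G_1$ be the graph after the first pinch. It is $2a$-edge-connected. Proposition \ref{pinch} at $z$, with $\epsilon=0$, shows that the collapse
\[
\pi:H^1_a(G_1)\to H^1_a(\Theta_{2a})
\]
is injective. Proposition \ref{pinch} at $z'$, with $\epsilon=1$, and Lemma \ref{theta} show that $H^1_a(G_1)\to H^1_a(G)$ is surjective. It remains to prove that this last map is zero.

Choose an edge $g$ of $G_1$ which takes part in the second pinch and is not incident to $z$. Form $G_1^+$ by subdividing $g$ with a vertex $z''$ and adding the edge $zz''$. Then $G_1\to G$ factors through an immersion $G_1^+\to G$ which sends $z''$ to $z'$.

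Fix a vertex $v$ of $G'$, and consider a set $Z$ of vertices of $G_1^+$ which contains $z$ but not $v$. If $Z$ contains a vertex of $G'$, then at least $2a+1$ edges leave $Z$, because $G'$ immerses in $G_1^+$. Otherwise $Z$ is $\{z\}$ or $\{z,z''\}$, and the number of outgoing edges is $2a+1$ or $2a+2$. By Menger's theorem, $G_1^+$ has $2a+1$ edge-disjoint simple paths from $z$ to $v$.

One of these paths begins with $zz''$, and so uses two of the three edges at $z''$. The other $2a$ paths therefore lie in $G_1-g$. They define an immersion $\Theta_{2a}\to G_1$ whose composite with the collapse is an isomorphism of complexes. Since $\pi$ is injective, $H_a^1(\Theta_{2a})\to H^1_a(G_1)$ is surjective. But the composite $\Theta_{2a}\to G_1\to G$ extends to an immersion of $\Theta_{2a+1}$, and $H^1_a(\Theta_{2a+1})=0$ by Lemma \ref{theta}. This completes the proof.
\end{proof}

\subsection{Higher weights}

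\begin{proposition}\label{higher}
Let $G$ be $\lambda$-edge-connected. If $j\ge1$, $a<\lambda$ and $2a+2-j\le\lambda$, then $H_a^j(G)=0$.
\end{proposition}

\begin{proof}
The case $j=1$ is Theorem \ref{odd}. We induct on $j$, and then on $|V|$. The cases $a\leq0$ and $|V|=1$ are clear. So let $j\ge2$ and $\lambda>a\geq1$, and let $e$ be an edge which is not a loop.

The complex $K_e$ is the part of degree $\le1$ of the Koszul complex on the variables $x_{e,u}$. Replacing $K_e$ by the whole Koszul complex embeds $K(G)$ in a complex quasi-isomorphic to $K(G/e)$. The quotient is filtered by sums of copies of $K(G-e)[s]$, with $s\ge2$. By the long exact sequence, it suffices to show that
\[
H_a^j(G/e)=0\qquad\text{and}\qquad H^{j-1}_{a+1-s}(G-e)=0\quad\text{for }s\ge2.
\]
The graph $G/e$ is $\lambda$-edge-connected and has fewer vertices. The graph $G-e$ is $(\lambda-1)$-edge-connected, and $a'=a+1-s$ satisfies $a'<\lambda-1$ and $2a'+2-(j-1)\le\lambda-1$. So both statements hold by induction.
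\end{proof}

\begin{proposition}\label{degree}
Let $G$ have finite edge connectivity $\lambda$, and let $0\le a<\lambda$. Then $h_a(G;t)$ is a polynomial, and
\[
a+\left\lfloor\frac a{\lambda-a}\right\rfloor\le\deg h_a(G;t)\le\max\{a,\,3a+1-\lambda\}.
\]
In characteristic $3$ the upper bound is attained.
\end{proposition}

\begin{proof}
The upper bound is Proposition \ref{higher}, and the case $a=0$ is clear. Choose a $2$-cut with $\lambda$ edges, and a vertex on each side of it. By Menger's theorem these vertices are joined by $\lambda$ edge-disjoint paths, and each path uses exactly one edge of the cut. The resulting immersion and the collapse along one side make $K(\Theta_\lambda)$ a retract of $K(G)$. So $\widetilde H_{a-1}(M_{m,\lambda};k)$ is a summand of $P_{a,m}(G;k)$. Theorem \ref{chess}(1) and universal coefficients give the lower bound.

For the last claim, we may assume that $m=3a+1-\lambda$ exceeds $a$. Let $x\le y$ be the two numbers $m$ and $\lambda$, so that $x\ge a+1$ and $x+y=3a+1$. If $x=a+1$, then $y=2a$ and Theorem \ref{chess}(1) applies. If $x\ge a+2$, then $y\le2x-5$ and Theorem \ref{chess}(2) applies. In both cases $\widetilde H_{a-1}(M_{m,\lambda};\F_3)\ne0$.
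\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{higher} holds over every field, so universal coefficients give the vanishing over $\Z$. For sharpness, the retraction in the proof of Proposition \ref{degree} is defined over $\Z$. The rational homology and the groups $\Z/3$ used there show that $P_{i,m}(G)\neq0$ for $m=\max\{i,3i+1-\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\Delta=\Delta_i$. Let $C$ be a $\Delta$-cut with $|C|\le i$, and put $F=E\setminus C$ and $a=i-|C|$. Let $\lambda(F)$ be the least value of $|C'\setminus C|$ over the $(\Delta+1)$-cuts $C'\supset C$. Since $\lambda_{\Delta+1}>i$, we have $a<\lambda(F)$. So only one term of \eqref{Qdef} survives, and $Q_a(F;t)=h_a(F;t)$. By \eqref{egf},
\[
f_\Delta(t)=\sum_{C\text{ a $\Delta$-cut},\ |C|\le i}(t-1)^{|C|}\,h_{i-|C|}(E\setminus C;t).
\]
By Proposition \ref{poly} and Lemma \ref{nonzero}, each summand is a non-zero polynomial with positive leading coefficient. Hence $\dim H_i(X_n;k)\sim c\,n^d\Delta^n$, with $c>0$ and
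\[
d=\max_C\big(|C|+\deg h_{i-|C|}(E\setminus C;t)\big).
\]

If $\Delta=|V|$, then $F$ consists of loops, so $\deg h_a(F;t)=a$ and $d=i=L_i=D_i$. Otherwise, choose a vertex in each component of $F$ and identify these vertices. This does not change $K(F)$, and it produces a graph of edge connectivity $\lambda(F)$. If $C'$ realizes $\lambda(F)$, then Proposition \ref{degree} gives
\[
i+\left\lfloor\frac{i-|C|}{|C'|-i}\right\rfloor\le|C|+\deg h_a(F;t)\le\max\{i,\ 3i+1-|C|-|C'|\},
\]
with equality on the right in characteristic $3$. Now maximize over $C$. The pairs with $|C|>i$ do not affect $D_i$, since for them $|C|+|C'|>2i+1$. This proves (2).

The minimal number of generators of $H_i(X_n;\Z)$ is $\max_p\dim(H_i(X_n;\Z)\otimes\F_p)$. By \cite[Theorem E]{R}, only finitely many primes occur in the torsion of these groups as $n$ varies. So (2) gives the upper bound in (1). For the lower bound, universal coefficients give
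\[
\dim(H_i(X_n;\Z)\otimes\F_3)\ge\dim H_i(X_n;\F_3)-\dim H_{i-1}(X_n;\F_3).
\]
The last term is $o(n^{D_i}\Delta_i^n)$, because either $\Delta_{i-1}<\Delta_i$, or else $\Delta_{i-1}=\Delta_i$ and $D_{i-1}<D_i$.
\end{proof}

\begin{remark}\label{open}
The two bounds in Proposition \ref{degree} agree if $a\le2$ or $\lambda\le4$. This gives the cases of $L_i=D_i$ listed in the introduction. They first differ at $a=3$ and $\lambda=5$. For $G=\Theta_5$, the rank of $H_3(X_n)$ has order $n^4$ by Theorem \ref{chess}, while its number of generators has order $n^5$.

We expect that in characteristic $0$ the lower bound of Proposition \ref{degree} is always attained, so that $d=L_i$ for every graph. For the graphs $\Theta_\lambda$, this statement about Proposition \ref{degree} is the theorem of Friedman and Hanlon. We have not proved it in general.
\end{remark}

\end{document}
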